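\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A two-phase system for biofilm growth]{Existence and separation for a
two-phase biofilm system of Cahn--Hilliard type with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Wang--Zhang biofilm model is analyzed without flow and elasticity. It couples
a degenerate Cahn--Hilliard equation for the biomass fraction $u$ to a substrate
equation in which both the time derivative and the diffusion degenerate at $u=1$.
Neither the mobility nor the growth rate vanishes at $u=1$. In one and two space
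dimensions, bounded weak solutions are shown to exist and to stay away from $u=1$
until the biomass fills the whole domain. They are global under a sharp condition
on the initial masses. In higher dimensions, generalized solutions are obtained.
For the simplified model of Helmer and J\"ungel, global existence is proved in any
dimension with higher regularity, for data containing pure phases and for
nonmonotone reactions. The proofs rest on a Bernis-type inequality for linear
mobilities and on a reverse inequality in time for the energy dissipation.
\end{abstract}

\keywords{Biofilms, Cahn--Hilliard equation, degenerate mobility, Flory--Huggins
potential, separation property, H\"older continuity, weak solutions.}

\subjclass[2020]{35K35, 35K65, 35B65, 35Q92, 92C17.}

\maketitle

\section{Introduction}

A biofilm is a mixture of biomass and a solvent, and it grows by consuming a
substrate that is dissolved in the solvent. In the phase-field models of
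\cite{WaZh12,ZCW08}, the biomass follows a Cahn--Hilliard equation, and the
substrate balance is weighted by the solvent fraction. Helmer and J\"ungel
\cite{HeJu23} proved global existence after removing this weight from the time
derivative and inserting it into the mobility and the growth rate. They left the
weighted time derivative as an open problem. In this paper, we treat the
equations without these changes.

\subsection{Model setting}

Let $u$ be the biomass fraction, $s=1-u$ the solvent fraction, and $v$ the
substrate concentration. We study
\begin{align}
  & \pa_t(a(u)v) - \diver((1-u)\na v) = g(u,v), \label{1.v} \\
  & \pa_t u - \diver(M(u)\na\mu) = h(u,v) := M(u)k(u,v), \label{1.u} \\
  & \mu = -\Delta u + f'(u)\quad\mbox{in }\Omega,\ t>0, \label{1.mu}
\end{align}
with $u(0)=u^0$, $v(0)=v^0$, and
$(1-u)\na v\cdot\nu=M(u)\na\mu\cdot\nu=\na u\cdot\nu=0$ on $\pa\Omega$. Here
$$
  f(u) = N^{-1}u\log u+(1-u)\log(1-u)+\lambda u(1-u), \quad N,\lambda>0,
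$$
is the Flory--Huggins density. Throughout, $a(u)$ is $1$ or $1-u$, and $M(u)$ is
$u$ or $u(1-u)$. The two main cases are
\begin{align}
  a(u)&=1-u, & M(u)&=u, \tag{WZ} \\
  a(u)&=1, & M(u)&=u(1-u). \tag{HJ}
\end{align}
Case (WZ) is the two-phase model of \cite{WaZh12} with velocities and elastic
energy omitted; see \cite[Sections 1.1 and 5.2]{HeJu23}. Case (HJ) is the model
analyzed in \cite{HeJu23}. Typical rates are $k=R_pv/(K_p+v)$ and
$g=-R_cuv/(K_c+v)$ or $g=-R_cuv$.

Case (WZ) has two additional difficulties. The biomass keeps growing where $u$ is
close to one. Moreover, $v$ has no a priori upper bound, since the substrate is
compressed when the solvent is displaced.

\subsection{State of the art}

Weak solutions to the degenerate Cahn--Hilliard equation in several dimensions
go back to Elliott and Garcke \cite{ElGa96}. They belong to
$L^2(0,T;H^2(\Omega))$, and propagation of regularity is listed as an open
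problem in \cite{CGR26}. The result closest to ours is \cite[Theorem 1]{HeJu23}.
It concerns (HJ) with $g=-ug_0(v)$ and $k=h_0(v)$, where $g_0$ and $h_0\in C^1$
are nondecreasing and $u^0$ is bounded away from the pure phases. The tumor model
of \cite{CFGP25} has a mobility and a growth rate that vanish at both pure
phases, and its nutrient equation is nondegenerate. One-sided degenerate
mobilities with sources are treated in \cite{GLNS26}, where the order parameter is
bounded from one side only.

Separation from the singularities of the potential is known in two dimensions for
constant mobility \cite{GGM17,MiZe04}; for nondegenerate mobilities, see the
regularity theory in \cite{CGGG25}. These works rely on estimates for the time
derivative of the solution, which are not available here. From \cite{GGM17,MiZe04}
we take the use of Trudinger's inequality. For the thin-film equation with
mobility $u^n$, the dissipation controls further derivatives by the inequalities
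of Bernis \cite{Ber96} and Gr\"un \cite{Gru01}. In several dimensions, the range
of exponents in \cite{Gru01} does not contain $n=1$. Such inequalities were
combined with hole filling in \cite{CFM} to prove H\"older continuity of thin
films in two dimensions. Our continuity proof is different, as it is global in
space and local only in time. We know of no earlier existence result for (WZ).

\subsection{Main results and key ideas}\label{sec.main}

We write $\Omega_T=\Omega\times(0,T)$ and $V=H^1(\Omega)$. The symbol
$\langle\cdot,\cdot\rangle$ denotes the duality of $V'$ and $V$, $\|\cdot\|_q$ the
norm of $L^q(\Omega)$, and $\bar u$ the mean of $u$ over $\Omega$. Our hypotheses
are as follows.

\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^d$ is bounded and connected, with smooth
boundary.
\item[(A2)] Initial data: $u^0\in V$, $0\le u^0\le 1$, $0<\bar u^0<1$, and
$0\le v^0\in L^\infty(\Omega)$.
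\item[(A3)] Reactions: $g,k\in C^0([0,1]\times[0,\infty))$ satisfy $|k|\le k_*$,
$g(u,0)=0$, and $-C(1+v)\le g(u,v)\le 0$, where $k_*,C>0$.
\end{itemize}

To define the biomass flux, we split off the singularity of $f$ that is not
compensated by $M$. Fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=0$ on
$(-\infty,1]$ and $\chi=1$ on $[3/2,\infty)$. If $M(u)=u(1-u)$, let $F=0$. If
$M(u)=u$, let $F=0$ on $[0,1/2]$ and $F''(u)=\chi(2u)/(1-u)$. In both cases, $F$
is convex and continuous on $[0,1]$, and $b:=M(f''-F'')$ is smooth on $[0,1]$.
Formally,
$$
  M(u)\na\mu = M(u)\na p+b(u)\na u, \quad\mbox{where } p:=-\Delta u+F'(u).
$$
We call $u$ a \emph{weak solution} to \eqref{1.u}--\eqref{1.mu} on $[0,T]$ with
source $h\in L^\infty(\Omega_T)$ if $0\le u\le 1$, $u(0)=u^0$,
$\na u\cdot\nu=0$ on $\pa\Omega$,
$$
  u\in L^\infty(0,T;V)\cap L^3(0,T;W^{2,3}(\Omega))\cap H^1(0,T;V'),
  \quad F'(u)\in L^2(\Omega_T),
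$$
and there exists $G\in L^2(\Omega_T;\R^d)$ such that, for a.e.\ $t$ and all
$\phi\in V$,
\begin{align}
  & \na(M(u)p)-p\na M(u) = \sqrt{M(u)}\,G
  \quad\mbox{in }\mathcal D'(\Omega), \label{1.G} \\
  & \langle\pa_t u,\phi\rangle+\int_\Omega J\cdot\na\phi\,dx
  = \int_\Omega h\phi\,dx, \quad J:=\sqrt{M(u)}\,G+b(u)\na u. \label{1.wu}
\end{align}
For (HJ), this implies the formulation of \cite{HeJu23}. If $M(u)=u$, the
condition on $F'(u)$ implies that $u<1$ a.e. The weak form of \eqref{1.v} is
\begin{equation}\label{1.wv}
  \langle\pa_t(a(u)v),\phi\rangle+\int_\Omega(1-u)\na v\cdot\na\phi\,dx
  = \int_\Omega g(u,v)\phi\,dx, \quad (a(u)v)(0)=a(u^0)v^0.
\end{equation}

\begin{theorem}[Bounded weak solutions to the two-phase model]\label{thm.wz}
Consider {\rm (WZ)} with $d\le 2$ and {\rm (A1)--(A3)}. Let
$u^0\in H^\ell(\Omega)$ for some $\ell\ge 1$ with $\ell>d/2$, and let
$\max u^0<1$. Then there exist $T^*\in(0,\infty]$ and $(u,v)$ with the following
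properties for every $T<T^*$. The function $u$ is a weak solution with source
$h(u,v)$ and is H\"older continuous on $\overline\Omega\times[0,T]$. There are
$\delta_T,C_T>0$ such that
$$
  0\le u\le 1-\delta_T, \quad 0\le v\le C_T\quad\mbox{in }\Omega_T.
$$
Moreover, $v\in L^2(0,T;V)$, $\pa_t((1-u)v)\in L^2(0,T;V')$, and \eqref{1.wv}
holds for a.e.\ $t$ and all $\phi\in V$.

If $T^*<\infty$, then $\bar u(t)\to 1$ as $t\to T^*$. We have $T^*=\infty$ if, for
some $\gamma>0$,
\begin{equation}\label{1.mass}
  h\le-\gamma g\ \mbox{ on }[0,1]\times[0,\infty)\quad\mbox{and}\quad
  \int_\Omega\big(u^0+\gamma a(u^0)v^0\big)dx<|\Omega|.
\end{equation}
\end{theorem}

The first part of \eqref{1.mass} holds for the typical rates above and a suitable
$\gamma$. The second part says that the domain has room for all the biomass that
the substrate can produce. It is sharp; see Remark \ref{rem.sharp}.

\begin{theorem}[Existence and regularity in any dimension]\label{thm.all}
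Let $d\ge 1$ and {\rm (A1)--(A3)} hold. In each of the following two cases, there
exist $T^*\in(0,\infty]$ and $(u,v)$ such that, for all $T<T^*$, $u$ is a weak
solution with source $h(u,v)$ and $v$ has the stated properties.

{\rm (i)} Let $a=1$. If $M(u)=u(1-u)$, suppose that $v\mapsto g(1,v)-Lv$ is
nonincreasing for some $L\ge 0$. Then $0\le v\le\|v^0\|_\infty$,
$sv\in L^2(0,T;V)$, $\pa_tv\in L^2(0,T;V')$, and \eqref{1.wv} holds with
$s\na v:=\na(sv)-v\na s\in L^2(\Omega_T)$.

{\rm (ii)} In case {\rm (WZ)}, $v\ge 0$ is a generalized solution in the following
sense. With $\rho=1/(1+v)$, we have $s\rho\in L^2(0,T;V)$. With
$s\na\rho:=\na(s\rho)-\rho\na s$, all nonnegative
$\phi\in C^1(\overline{\Omega_T})$ with $\phi(T)=0$ satisfy
\begin{align}\label{1.ren}
  \int_{\Omega_T}&\Big(-s^3\rho\,\pa_t\phi+s\na\rho\cdot\na(s^2\phi)
  +\frac{2s}{\rho}|s\na\rho|^2\phi+s^2\rho^2g(u,v)\phi\Big)dxdt \\
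  &\le \int_\Omega\frac{(1-u^0)^3}{1+v^0}\phi(0)dx
  +\int_0^T\langle\pa_ts,s^2(4\rho-\rho^2)\phi\rangle dt, \nonumber
\end{align}
and for a.e.\ $t$,
\begin{equation}\label{1.mi}
  \int_\Omega(sv)(t)dx-\int_{\Omega_t}g(u,v)dxdr\le\int_\Omega(1-u^0)v^0dx.
\end{equation}

In both cases, $u\in C^0([0,T];V)$. For every $T<T^*$ there is $\beta>0$ such that
$u\in C^\beta([t,T];H^{1+\beta}(\Omega))$ for all $0<t<T$. If $T^*<\infty$, then
$\bar u(t)\to 1$ as $t\to T^*$. We have $T^*=\infty$ if $M(u)=u(1-u)$ or if
\eqref{1.mass} holds.
\end{theorem}

Part (i) covers the data and reactions of \cite[Theorem 1]{HeJu23}. It allows for
pure phases, for the mobility $M(u)=u$, and for nonmonotone reactions with merely
continuous $k$. It also improves the regularity from $L^2(0,T;H^2)$ to
$L^3(0,T;W^{2,3})$ and gives H\"older continuity for $t>0$ if $d=2$. These two
properties appear to be new even for the equation of \cite{ElGa96} with
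$M(u)=u(1-u)$ and no source. Our (A1) is stronger than the Lipschitz condition
stated in \cite{HeJu23}, but the proof given there uses $H^2$ and $H^3$ regularity
for the Neumann problem, which needs more than a Lipschitz boundary.

The solution concept in (ii) follows Winkler \cite{Win15}. For smooth functions
with $s>0$, \eqref{1.ren} says that $v$ is a supersolution, and \eqref{1.mi} then
forces it to be a solution. We do not prove that (WZ) has weak solutions when
$d\ge 3$; see Remark \ref{rem.open}.

The proofs have three ingredients. The first one is the inequality
$$
  \|\Delta u\|_3^3\le C\int_\Omega M(u)|\na p|^2dx,
$$
valid in any dimension. It replaces the entropy estimate and controls sources
that are merely bounded. The second one is a reverse inequality for the
dissipation $D$, defined in Section \ref{sec.ch}:
\begin{equation}\label{1.rev}
  \|u(t_2)-u(t_1)\|_V^2+\int_{t_1}^{t_2}D\,dt\le K(t_2-t_1)D(t_1)
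  \quad\mbox{for a.e.\ }t_1\mbox{ and all }t_2>t_1.
\end{equation}
For a convex gradient flow in a Hilbert space, such a bound follows by testing
with the subgradient at time $t_1$. Here the mobility at a later time may be much
larger than $M(u(t_1))$. We therefore truncate the test function and estimate the
error by the first ingredient. Inequality \eqref{1.rev} yields continuity of $u$
if $d\le 2$.

Third, once $u$ is continuous, we localize \eqref{1.rev} near $\{u=1\}$, where the
constant becomes $1+o(1)$. Averages of the local dissipation over
$(t_0-\tau,t_0)$ are then $O(\log(1/\tau))$. In two dimensions, this just fails to
exclude $\max u(t_0)=1$, but it shows that $\{u(t_0)=1\}$ is a null set. Outside
this set the substrate equation is nondegenerate, so the source has a limit as
$t\uparrow t_0$. This improves the bound to $o(\log(1/\tau))$, which excludes
contact.

Approximate solutions are constructed in Section \ref{sec.approx}, and
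\eqref{1.rev} is proved in Section \ref{sec.unif}. Theorems \ref{thm.all} and
\ref{thm.wz} are proved in Sections \ref{sec.limit} and \ref{sec.sep},
respectively.

\section{Existence for the approximate system}\label{sec.approx}

We denote the Neumann heat semigroup by $S_\theta$. We often use that $\na u=0$
a.e.\ on a level set of $u$. We set $F=+\infty$ outside $[0,1]$, and write $\pa F$
for the subdifferential and $F_\delta$ for the Moreau--Yosida approximation of
$F$. Then $F_\delta'$ is Lipschitz, nondecreasing, and zero on $[0,1/2]$. Finally,
$M_\eps=M+\eps$ for $0<\eps<1$.

\subsection{Two functional inequalities}

The first lemma is a version of an inequality of Lions and Villani \cite{LiVi95}.

\begin{lemma}[Square-root estimate]\label{lem.lv}
Let $u\in W^{2,3}(\Omega)$, $0\le u\le 1$, and $\na u\cdot\nu=0$ on $\pa\Omega$.
Set $X=|\na u|/\sqrt{u(1-u)}$ on $\{0<u<1\}$ and $X=0$ elsewhere. Then
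$|\na u|\le\sqrt{M(u)}X$ and
$$
  \|X\|_6^2+\|\na^2u\|_3\le C\|\Delta u\|_3.
$$
\end{lemma}

\begin{proof}
The bound for $\na^2u$ is the Calder\'on--Zygmund estimate for the Neumann
problem. For smooth $\varphi>0$ with $\na\varphi\cdot\nu=0$,
$$
  I:=\int_\Omega\frac{|\na\varphi|^6}{\varphi^3}dx
  =\frac12\int_\Omega\frac{\diver(|\na\varphi|^4\na\varphi)}{\varphi^2}dx
  \le CI^{2/3}\|\na^2\varphi\|_3.
$$
Take $\varphi=\theta+S_\theta u$ and $\varphi=\theta+1-S_\theta u$, use
$\|\Delta S_\theta u\|_3\le\|\Delta u\|_3$, and let $\theta\to 0$ by Fatou's lemma.
\end{proof}

\begin{lemma}[Bernis-type inequality]\label{lem.bernis}
Let $u\in H^2(\Omega)$ and $P\in V$ satisfy $\na u\cdot\nu=0$ on $\pa\Omega$ and
$P+\Delta u\in\pa F(u)$ a.e. Then $u\in W^{2,3}(\Omega)$ and, with $C$ independent
of $\eps$,
$$
  \|\Delta u\|_3^3\le C\int_\Omega M_\eps(u)|\na P|^2dx.
$$
\end{lemma}

\begin{proof}
Choose $Q_j\in C^\infty(\overline\Omega)$ with $Q_j\to P+u$ in $V$, and let $y$
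solve the Neumann problem $-\Delta y+y+F_\delta'(y)=Q_j$. By the maximum
principle, $\|\Delta y\|_\infty\le 2\|Q_j\|_\infty$. Moreover, $\Delta y$ is
Lipschitz, with $\na\Delta y=F_\delta''(y)\na y-\na(Q_j-y)$. As $F_\delta''\ge 0$,
$$
  \int_\Omega|\Delta y|^3dx=-2\int_\Omega|\Delta y|\na y\cdot\na\Delta y\,dx
  \le 2\int_\Omega|\Delta y|\na y\cdot\na(Q_j-y)dx.
$$
Hence $\|\Delta y\|_3^2\le 2\|\na y\cdot\na(Q_j-y)\|_{3/2}$. As $\delta\to 0$, $y$
is bounded in $W^{2,q}(\Omega)$ for all $q<\infty$ and converges in
$C^1(\overline\Omega)$ to the solution $y_j$ of
$Q_j+\Delta y_j-y_j\in\pa F(y_j)$. Since $0\le y_j\le 1$, H\"older's inequality
and Lemma \ref{lem.lv} give
$$
  \|\Delta y_j\|_3^2\le C\|\Delta y_j\|_3^{1/2}
  \big\|M_\eps(y_j)^{1/2}\na(Q_j-y_j)\big\|_2.
$$
By monotonicity of $\pa F$, $\|y_j-u\|_V\le\|Q_j-P-u\|_2\to 0$. The claim follows
as $j\to\infty$.
\end{proof}

\subsection{The biomass equation with a given growth rate}\label{sec.ch}

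For a weak solution, define
$$
  E(u)=\int_\Omega\Big(\frac12|\na u|^2+F(u)\Big)dx, \quad
  D=1+\|G\|_2^2+\|\Delta u\|_3^3+\|F'(u)\|_2^2.
$$
We call the solution \emph{dissipative}, with constants $c_0,C_0>0$, if
\begin{equation}\label{2.en}
  E(u(t_2))+c_0\int_{t_1}^{t_2}D\,dt\le E(u(t_1))+C_0(t_2-t_1)
\end{equation}
holds for $t_1=0$ and for a.e.\ $t_1>0$, and for all $t_2\in(t_1,T]$.

\begin{lemma}[Compactness]\label{lem.comp}
Let $u_n$ be dissipative weak solutions on $[0,T]$ with the same initial datum,
the same constants, and sources $M(u_n)k_n$, where $|k_n|\le k_*$. We allow for an
additional flux in \eqref{1.wu} that tends to zero in $L^2(\Omega_T)$. Then, for a
subsequence, $k_n\rightharpoonup k_\infty$ weakly* and $u_n\to u$ in
$L^2(0,T;V)\cap C^0([0,T];L^2(\Omega))$. The limit is a dissipative weak solution
with the same constants and with source $M(u)k_\infty$.
\end{lemma}

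\begin{proof}
Inequality \eqref{2.en} with $t_1=0$ bounds $u_n$, $F'(u_n)$, and $G_n$ in the
spaces that appear in the definition of a weak solution. The Aubin--Lions lemma
\cite[Corollary 4]{Sim87} gives the strong convergence, and we may assume that
$u_n\to u$ a.e.\ and $u_n(t)\to u(t)$ in $V$ for a.e.\ $t$. Then
$p_n\rightharpoonup p$ and $G_n\rightharpoonup G$ in $L^2(\Omega_T)$, while
$\sqrt{M(u_n)}$, $\na M(u_n)$, and $b(u_n)\na u_n$ converge strongly. This gives
\eqref{1.G}--\eqref{1.wu}. In \eqref{2.en}, the right-hand side converges for
$t_1=0$ and a.e.\ $t_1$, and the left-hand side is lower semicontinuous.
\end{proof}

\begin{lemma}[Existence for a given rate]\label{lem.ch}
Let $u^0$ satisfy {\rm (A2)}, and let $k=k(x,t)$ be measurable with $|k|\le k_*$.
There exists a dissipative weak solution with source $M(u)k$, which can be
continued as long as $\bar u<1$. It satisfies $|d\bar u/dt|\le k_*M(\bar u)$. On
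$[0,T]$, the constants $c_0,C_0$ depend only on $\Omega$, $f$, $k_*$, and an upper
bound $m<1$ for $\bar u$.
\end{lemma}

\begin{proof}
{\em Step 1: Nondegenerate problem.} Let
$T_0=\min\{\bar u^0,1-\bar u^0\}/(2k_*)$. Extend $M$ and $b$ by constants outside
$[0,1]$, and consider on $[0,T_0]$ the no-flux problem
\begin{equation}\label{2.reg}
  \pa_tu=\diver\big(M_\eps(u)\na P+b(u)\na u\big)+M(u)k, \quad
  P=-\Delta u+F_\delta'(u).
\end{equation}
We use a Galerkin scheme with Neumann eigenfunctions, as in \cite{ElGa96}. All
test functions below are admissible in it. Since $|d\bar u/dt|\le k_*$, the mean
stays in a compact subset of $(0,1)$. Hence, as in \cite{KNP95},
$|F_\delta'(u)|\le C(1+F_\delta'(u)(u-\bar u))$ uniformly in $\delta$. Testing the
second equation with $u-\bar u$ and with $1$ gives
$$
  \|P\|_1\le C+C\|\na P\|_2(1+\|\na u\|_2).
$$
Testing the first equation with $P$ therefore yields
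$$
  \frac{d}{dt}\int_\Omega\Big(\frac12|\na u|^2+F_\delta(u)\Big)dx
  +\frac\eps2\|\na P\|_2^2\le C(\eps)(1+\|\na u\|_2^2).
$$
Testing the second one with $-\Delta u$ gives
$\|\Delta u\|_2^2\le\|\na P\|_2\|\na u\|_2$. Thus $u$ is bounded in
$L^\infty(0,T_0;V)\cap L^2(0,T_0;H^2(\Omega))\cap H^1(0,T_0;V')$ and $P$ in
$L^2(0,T_0;V)$, uniformly in the Galerkin dimension and in $\delta$. We pass to
both limits by the Aubin--Lions lemma and the maximal monotonicity of $\pa F$. We
obtain a solution to the first equation in \eqref{2.reg} with
$P+\Delta u\in\pa F(u)$.

In particular, $0\le u\le 1$, and $P=p$ a.e.\ on $\{M(u)>0\}$. Hence $M(u)P=M(u)p$
and $P\na M(u)=p\na M(u)$, so that \eqref{1.G} holds with $G=\sqrt{M(u)}\na P$.

{\em Step 2: Bounds uniform in $\eps$.} Let
$D_\eps=1+\int_\Omega M_\eps(u)|\na P|^2dx$. By Lemmas \ref{lem.lv} and
\ref{lem.bernis}, $\|\Delta u\|_3^3+\|X\|_6^6\le CD_\eps$. We claim that
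$\|F'(u)\|_2^2\le CD_\eps$. Only $M(u)=u$ has to be considered. The function
$Q=\chi(4u)P=-\chi(4u)\Delta u+F'(u)$ satisfies
$$
  \na Q=\chi(4u)\na P-4\chi'(4u)\Delta u\na u, \quad
  \|\na Q\|_2\le CD_\eps^{1/2}.
$$
We have $\bar u\le m':=(1+m)/2$. So the set $A=\{u\le(1+m')/2\}$ has measure at
least $c(m)>0$, and $|Q|\le|\Delta u|+C(m)$ on $A$. The Poincar\'e inequality
$\|Q\|_2\le C(m)(\|\na Q\|_2+\|Q\|_{L^2(A)})$ proves the claim. Hence
$D\le CD_\eps$.

The functional $E$ is convex and lower semicontinuous on $V'$, and $P\in V$ is a
subgradient at $u$. By the chain rule for convex functionals
\cite[Lemme 3.3]{Bre73}, $E(u)$ is absolutely continuous with derivative
$\langle\pa_tu,P\rangle$. Thus
$$
  \frac{d}{dt}E(u)+D_\eps=1-\int_\Omega b(u)\na u\cdot\na P\,dx
  +\int_\Omega M(u)kp\,dx\le CD_\eps^{2/3}\le\frac12D_\eps+C.
$$
This proves \eqref{2.en} and shows that $\eps\na P\to 0$ in $L^2(\Omega_{T_0})$.

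{\em Step 3: Limit and continuation.} Lemma \ref{lem.comp} gives a dissipative
weak solution on $[0,T_0]$. Since $M$ is concave, $|d\bar u/dt|\le k_*M(\bar u)$,
so $\bar u$ cannot reach zero in finite time. We restart at $T_0$ and repeat.
Inequality \eqref{2.en} is preserved, since it holds up to and from each restart
time. These times can accumulate only if $\bar u\to 1$.
\end{proof}

\subsection{The delayed system}\label{sec.delay}

For $n\in\N$, we construct $(u_n,v_n)$ successively on intervals of length $1/n$.
Let $k_n(t)=0$ for $t<1/n$ and $k_n(t)=k(u_n,v_n)(t-1/n)$ afterwards. Lemma
\ref{lem.ch} provides $u_n$ with source $M(u_n)k_n$. Set
$\sigma_n=1/n+S_{1/n}(1-u_n)$, and let $a_n=1$ if $a=1$ and $a_n=\sigma_n$
otherwise. We solve
\begin{equation}\label{2.v}
  \pa_t(a_nv_n)-\diver(\sigma_n\na v_n)=g_n:=g(u_n,v_n), \quad
  \na v_n\cdot\nu=0, \quad v_n(0)=v^0.
\end{equation}
Since $1/n\le\sigma_n\le 2$ and $\sigma_n\in H^1(0,T;C^1(\overline\Omega))$, this
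is a standard semilinear parabolic problem. It has a solution
$v_n\in L^2(0,T;V)\cap H^1(0,T;V')$, and by (A3) and the maximum principle,
$$
  0\le v_n(t)\le\|v^0\|_\infty\exp\int_0^t\|\pa_ta_n/a_n\|_\infty dr.
$$

The construction continues as long as $\bar u_n<1$, and we extend $\bar u_n$ by
one afterwards. These functions are uniformly Lipschitz, so a subsequence
converges locally uniformly. Let $T^*\in(0,\infty]$ be the first time at which the
limit equals one. If $M(u)=u(1-u)$, then $T^*=\infty$, because
$|d\bar u_n/dt|\le k_*\bar u_n(1-\bar u_n)$.

For $T<T^*$ and large $n$, we have $\bar u_n\le m<1$ on $[0,T]$. By Lemma
\ref{lem.comp} and a diagonal argument, $u_n$ converges to a dissipative weak
solution $u$ with source $M(u)k_\infty$. If $T^*<\infty$, then $\bar u(t)\to 1$ as
$t\to T^*$. The contraction properties of $S_\theta$ and Lemma \ref{lem.lv} give
\begin{equation}\label{2.sig}
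  \begin{aligned}
  &\sigma_n\to s\quad\mbox{in }L^2(0,T;V), \\
  &\|\sigma_n\|_{L^2(0,T;H^2(\Omega))}+\|\pa_t\sigma_n\|_{L^2(0,T;V')}
  +\|\na\sigma_n\|_{L^6(\Omega_T)}\le C.
  \end{aligned}
\end{equation}
If $v_n\to v$ a.e.\ with $v$ finite, then $k_\infty=k(u,v)$, since translations are
continuous in $L^2$.

\section{Uniform estimates}\label{sec.unif}

In this section, $u$ is any dissipative weak solution on $[0,T]$ with
$|h|\le k_*$. The estimates therefore apply uniformly to all $u_n$ and to their
limit.

We say that $u_1\in W^{2,3}(\Omega)$ has \emph{finite dissipation} if
$0\le u_1\le 1$, $\na u_1\cdot\nu=0$, $F'(u_1)\in L^2(\Omega)$, and \eqref{1.G}
holds for $u_1$ with some $G_1\in L^2(\Omega;\R^d)$. We write $M_1$, $p_1$, $X_1$,
$D_1$ for the associated quantities.

\begin{lemma}[Comparison with a frozen state]\label{lem.frozen}
Let $t_1$ be a time for which \eqref{2.en} holds. Let $u_1$ have finite
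dissipation and satisfy $|u(t_1)-u_1|\le M_1$. Then, for all $t_2\in(t_1,T]$,
$$
  \frac14\|\na(u(t_2)-u_1)\|_2^2+\frac{c_0}{2}\int_{t_1}^{t_2}D\,dt
  \le B+C(t_2-t_1)D_1,
$$
where $B=E(u(t_1))-E(u_1)-\int_\Omega p_1(u(t_1)-u_1)dx$. In particular,
\eqref{1.rev} holds.
\end{lemma}

\begin{proof}
{\em Step 1: Lower bound for the energy.} On $\{M_1>0\}$, let $z=(u-u_1)/M_1$.
Since $|M'|\le 1$ and $F=0$ on $[0,1/2]$,
\begin{equation}\label{3.obs}
  |z|\le 3\ \Rightarrow\ M(u)\le 4M_1, \qquad
  F'(u_1)\ne 0\ \Rightarrow\ M_1>\tfrac12\mbox{ and }|z|<2.
\end{equation}
Choose $\psi\in C^\infty(\R)$ with $\psi(z)=z$ for $|z|\le 2$ and $\psi'(z)=0$ for
$|z|\ge 3$. Let $\Psi=M_1\psi(z)$, with $\Psi=0$ on $\{M_1=0\}$. This is a
Lipschitz function of $(u,u_1)$, so $\Psi\in V$. On $\{M_1>0\}$,
$$
  \na(u-u_1-\Psi)=(1-\psi'(z))\na(u-u_1)-(\psi(z)-z\psi'(z))\na M_1,
$$
which vanishes if $|z|\le 2$. On $\{M_1=0\}$, we have $\na u_1=0$. By
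\eqref{3.obs}, $F'(u_1)(u-u_1)=F'(u_1)\Psi$. The convexity of $F$ and Young's
inequality now give
\begin{align}\label{3.low}
  E(u)-E(u_1)&\ge\frac12\|\na(u-u_1)\|_2^2+\int_\Omega p_1\Psi\,dx
  +\int_\Omega\na u_1\cdot\na(u-u_1-\Psi)dx \\
  &\ge\frac14\|\na(u-u_1)\|_2^2+\int_\Omega\Lambda(x,u)dx. \nonumber
\end{align}
Here, for a suitable $C_1>0$,
$$
  \Lambda(x,u)=p_1M_1\psi(z)-C_1|\na u_1|^2\chi(|z|),
$$
and $\Lambda=0$ on $\{M_1=0\}$. At time $t_1$, we have $|z|\le 1$, so
$\Lambda(x,u(t_1))=p_1(u(t_1)-u_1)$.

{\em Step 2: Evolution of $\Lambda$.} For $0<\delta<1/4$, let
$\chi_\delta=\chi(M_1/\delta)$ and
$$
  \pi=\chi_\delta\pa_u\Lambda(x,u)=\chi_\delta p_1\psi'(z)
  -C_1\chi_\delta\frac{|\na u_1|^2}{M_1}\frac{d}{dz}\chi(|z|).
$$
By \eqref{1.G} and the product rule,
$\na(\chi_\delta p_1)=\chi_\delta G_1/\sqrt{M_1}+p_1\na\chi_\delta$. By
\eqref{3.obs}, $p_1=-\Delta u_1$ wherever $\na\chi_\delta\ne 0$ or
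$\psi''(z)\ne 0$. Moreover,
$$
  |\na\chi_\delta|+|\na z|\le C(|\na u|+|\na u_1|)/M_1\quad\mbox{on }\{|z|\le 3\},
$$
and $\na\pi=0$ on $\{|z|>3\}$. With $M(u)\le 4M_1$, we find that, uniformly in
$\delta$,
\begin{equation}\label{3.pi}
  \sqrt{M(u)}|\na\pi|\le C|G_1|+C(|\na^2u_1|+X_1^2)(X+X_1), \quad
  |\pi|\le C(|p_1|+X_1^2).
\end{equation}

For fixed $\delta$, we have $\na\pi=A_1(x,u)+A_2(x,u)\na u$, where $A_1$ and $A_2$
are continuous in $u$ and dominated by functions in $L^2(\Omega)$ and
$L^3(\Omega)$, respectively. Since $\na u\in L^6(\Omega_T)$, the function $\pi$
belongs to $L^2(0,T;V)$, and it is the limit in this space of the functions
obtained by mollifying $u$ in time. This justifies the chain rule
$\frac{d}{dt}\int_\Omega\chi_\delta\Lambda\,dx=\langle\pa_tu,\pi\rangle$.

We use \eqref{1.wu}, the bound $|J|\le\sqrt{M(u)}(|G|+CX)$, \eqref{3.pi}, and
Lemma \ref{lem.lv}:
$$
  |\langle\pa_tu,\pi\rangle|\le CD^{1/2}\big(D_1^{1/2}+D_1^{1/3}D^{1/6}\big)
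  \le\frac{c_0}{2}D+CD_1.
$$
Integrating and letting $\delta\to 0$ yields
$$
  \int_\Omega\Lambda(x,u(t_2))dx\ge\int_\Omega p_1(u(t_1)-u_1)dx
  -\frac{c_0}{2}\int_{t_1}^{t_2}D\,dt-C(t_2-t_1)D_1.
$$
Together with \eqref{3.low} at time $t_2$ and \eqref{2.en}, this is the claim. For
a.e.\ $t_1$ we may take $u_1=u(t_1)$, so that $B=0$. Since
$|d\bar u/dt|\le k_*$, \eqref{1.rev} follows.
\end{proof}

\begin{lemma}[H\"older estimates]\label{lem.hoelder}
We have $u\in C^0([0,T];V)$, and there is $\beta>0$ such that
$u\in C^\beta([t,T];H^{1+\beta}(\Omega))$ for all $0<t<T$. Under the hypotheses of
Theorem \ref{thm.wz}, $u$ is H\"older continuous on $\overline\Omega\times[0,T]$.
The exponent and the norm depend only on the data, $T$, $c_0$, and $C_0$.
\end{lemma}

\begin{proof}
{\em Step 1: Positive times.} For $0<\tau\le t'\le T$, let
$I(\tau)=\int_{t'-\tau}^{t'}D\,dt$. By \eqref{1.rev}, $I\le K\tau I'$ a.e., so
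$I(\tau)\le C(\tau/t')^\alpha$ with $\alpha=1/K$. Hence \eqref{1.rev} holds at some
$t_1\in(t'-\tau,t')$ with $\tau D(t_1)\le C(\tau/t')^\alpha$. Applying it with
$t_2=t'$ and $t_2=t'+\tau\le T$ gives
\begin{equation}\label{3.h1}
  \|u(t'+\tau)-u(t')\|_V^2\le C(\tau/t')^\alpha.
\end{equation}
Continuity at $t=0$ follows from weak continuity in $V$ and \eqref{2.en} with
$t_1=0$.

Suppose that $u\in C^\kappa(\mathcal I;V)$ on an interval $\mathcal I$. For
$t\in\mathcal I$ and small $\tau$, there is $t'\in\mathcal I$ with $|t-t'|\le\tau$
and $\|u(t')\|_{H^2}\le C\tau^{-1/3}$, while $\|u(t)-u(t')\|_V\le C\tau^\kappa$.
Thus $u(t)$ is bounded in the real interpolation space
$(H^1,H^2)_{\theta,\infty}\subset H^{1+\theta/2}(\Omega)$, where
$\theta=3\kappa/(3\kappa+1)$. Interpolating once more gives
$u\in C^{\kappa/2}(\mathcal I;H^{1+\theta/4}(\Omega))$. If $d\le 2$, this implies
H\"older continuity on $\overline\Omega\times\mathcal I$.

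{\em Step 2: Initial time.} If $d=1$, H\"older continuity follows from
$u\in L^\infty(0,T;V)\cap H^1(0,T;V')$ by interpolation. Let $d=2$, $M(u)=u$, and,
without loss of generality, $1<\ell<3/2$. For some $C_2,\kappa>0$,
$$
  \|S_\theta u^0-u^0\|_V+\|S_\theta u^0-u^0\|_\infty\le C_2\theta^\kappa.
$$
Take $u_1=S_\theta u^0+C_2\theta^\kappa$. For small $\theta$, we have
$0\le u^0\le u_1\le(1+\max u^0)/2$. Hence $|u^0-u_1|\le M_1$,
$B\le C\theta^{2\kappa}$, and $D_1\le C\theta^{-2}$. Lemma \ref{lem.frozen} with
$t_1=0$ and $\theta=t^{1/4}$ gives
$\|u(t)-u^0\|_V^2\le C(t^{\kappa/2}+t^{1/2})$. We use this estimate if
$t'<\sqrt\tau$ and \eqref{3.h1} otherwise. It follows that $u:[0,T]\to V$ is
H\"older continuous, and Step 1 applies with $\mathcal I=[0,T]$.
\end{proof}

\section{The limit $n\to\infty$}\label{sec.limit}

We fix $T<T^*$ and do not relabel subsequences. A diagonal argument makes the
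limits independent of $T$.

\begin{lemma}[Limit for $a=1$]\label{lem.one}
In case {\rm (i)} of Theorem \ref{thm.all}, $v_n\to v$ a.e., and $v$ has the
properties stated there.
\end{lemma}

\begin{proof}
{\em Step 1: Convergence on $\{u<1\}$.} We have $0\le v_n\le\|v^0\|_\infty$ and
\begin{equation}\label{4.en}
  \frac12\|v_n(t)\|_2^2+\int_{\Omega_t}\sigma_n|\na v_n|^2dxdr
  =\frac12\|v^0\|_2^2+\int_{\Omega_t}g_nv_n\,dxdr.
\end{equation}
So $\pa_tv_n$ is bounded in $L^2(0,T;V')$, and $v_n\to v$ in $C^0([0,T];V')$ and
weakly* in $L^\infty(\Omega_T)$. Let $W$ and $g_\infty$ be the weak $L^2$ limits of
$\sqrt{\sigma_n}\na v_n$ and $g_n$. By \eqref{2.sig},
$\sigma_nv_n\rightharpoonup sv$ in $L^2(0,T;V)$, and
$$
  \na(sv)-v\na s=\sqrt sW, \quad
  \langle\pa_tv,\phi\rangle+\int_\Omega\sqrt sW\cdot\na\phi\,dx
  =\int_\Omega g_\infty\phi\,dx.
$$
As in \cite{HeJu23}, we pair $v_n$ with $\sigma_nv_n$ in the duality of $V'$ and
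$V$. This gives $\int_{\Omega_T}\sigma_nv_n^2\to\int_{\Omega_T}sv^2$, hence
$\int_{\Omega_T}s(v_n-v)^2\to 0$, and $v_n\to v$ a.e.\ on $\{u<1\}$. If $M(u)=u$,
then $u<1$ a.e., and we are done.

{\em Step 2: The set $\{u=1\}$.} We show that the limit dissipates no more than
$W$ accounts for. Compare \cite{LeLi08}, where Sobolev regularity of the square
root of the diffusivity plays a similar role. Let
$v^\theta=(1-\theta\Delta)^{-1}v$ with Neumann conditions. Testing its equation
with $s(v^\theta-v)\in V$ gives
$$
  \int_\Omega\na v^\theta\cdot\big(s\na v^\theta-\sqrt sW+(v^\theta-v)\na s\big)dx
  \le 0,
$$
so that $\|\sqrt s\na v^\theta\|_2\le\|W\|_2+\|(v^\theta-v)X\|_2$. The last term
tends to zero in $L^2(0,T)$ by dominated convergence. We take $\phi=v^\theta$, use
$\langle\pa_tv,v^\theta\rangle=\frac12\frac{d}{dt}\int_\Omega vv^\theta dx$, and
let $\theta\to 0$:
$$
  \frac12\|v(t)\|_2^2+\int_{\Omega_t}|W|^2dxdr
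  \ge\frac12\|v^0\|_2^2+\int_{\Omega_t}g_\infty v\,dxdr.
$$
Subtract this from \eqref{4.en}. Since $v_n(t)\rightharpoonup v(t)$ in
$L^2(\Omega)$ and $g_n-g(u,v_n)\to 0$ a.e., the function
$e(t)=\limsup_n\|v_n(t)-v(t)\|_2^2$ satisfies
$$
  e(t)\le 2\limsup_{n\to\infty}\int_{\Omega_t}\big(g(u,v_n)-g(u,v)\big)(v_n-v)dxdr
  \le 2L\int_0^te(r)dr.
$$
Here we used Step 1 on $\{u<1\}$ and the hypothesis on $g(1,\cdot)$ on $\{u=1\}$.
Thus $e=0$, $v_n\to v$ in $L^2(\Omega_T)$, and $g_\infty=g(u,v)$.
\end{proof}

\begin{lemma}[Limit for the two-phase equation]\label{lem.two}
In case {\rm (WZ)}, $v_n\to v$ a.e., where $v$ is finite a.e.\ and satisfies
\eqref{1.ren}--\eqref{1.mi}.
\end{lemma}

\begin{proof}
{\em Step 1: Compactness.} Let $\rho_n=1/(1+v_n)$. For $j=2,3$, the chain rule and
\eqref{2.v} give, in the weak sense with no-flux conditions,
\begin{equation}\label{4.ren}
  \pa_t(\sigma_n^j\rho_n)=\sigma_n^{j-1}\Big(\diver(\sigma_n\na\rho_n)
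  -\frac{2\sigma_n}{\rho_n}|\na\rho_n|^2-\rho_n^2g_n
  +\big((j+1)\rho_n-\rho_n^2\big)\pa_t\sigma_n\Big).
\end{equation}
We integrate this with $j=2$ over $\Omega_T$. Since $0<\rho_n\le 1$ and
$\rho_n|g_n|\le C$, \eqref{2.sig} gives
$$
  \int_{\Omega_T}\frac{\sigma_n^2}{\rho_n}|\na\rho_n|^2dxdt
  \le C+C\|\sigma_n\na\rho_n\|_{L^2(\Omega_T)}.
$$
So the left-hand side is bounded, and $\sigma_n\rho_n$ and $y_n=\sigma_n^2\rho_n$
are bounded in $L^2(0,T;V)\cap L^\infty(\Omega_T)$. By \eqref{4.ren},
$$
  |\langle\pa_ty_n,\phi\rangle|\le\Gamma_n(t)\|\phi\|_V+\Gamma_n(t)^2\|\phi\|_\infty
$$
with $\Gamma_n$ bounded in $L^2(0,T)$. Write
$\delta_\tau y(t)=y(t+\tau)-y(t)$. We choose $\phi=\delta_\tau y_n(t)$ and
integrate first over $(t,t+\tau)$ and then over $t$:
\begin{equation}\label{4.tr}
  \|\delta_\tau y_n\|_{L^2(\Omega_{T-\tau})}\le C\tau^{1/2}.
\end{equation}
By the Kolmogorov--Riesz theorem, $y_n$ converges in $L^2(\Omega_T)$. As $s>0$
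a.e., $v_n\to v\in[0,\infty]$ a.e. Integrating \eqref{2.v} and using $g_n\le 0$
and Fatou's lemma shows first that $v<\infty$ a.e.\ and then \eqref{1.mi}.

{\em Step 2: The inequality.} We test \eqref{4.ren} for $j=3$ with $\phi\ge 0$. We
have $\sigma_n\na\rho_n\rightharpoonup s\na\rho$ in $L^2(\Omega_T)$. The quadratic
term is weakly lower semicontinuous, and all other terms converge directly, except
for $\int_0^T\langle\pa_t\sigma_n,\psi_n\rangle dt$ with
$\psi_n=\sigma_n^2(4\rho_n-\rho_n^2)\phi$.

Interpolating between $V'$ and $H^2(\Omega)$ in \eqref{2.sig} gives
$\|\delta_\tau\sigma_n\|_{L^2(\Omega_{T-\tau})}\le C\tau^{2/3}$. Hence
$\sigma_n\to s$ in $H^{3/5}(0,T;L^2(\Omega))$. Since
$|\delta_\tau\psi_n|\le C(|\delta_\tau y_n|+|\delta_\tau\sigma_n|+\tau)$, estimate
\eqref{4.tr} bounds $\psi_n$ in $H^{2/5}(0,T;L^2(\Omega))$. Differentiation maps
$H^{3/5}(0,T)$ continuously into the dual of $H^{2/5}(0,T)$
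\cite[Chapter 1, Theorem 11.1 and Proposition 12.1]{LiMa72}. Applying this to each
coefficient in the expansion in Neumann eigenfunctions, we obtain
$$
  \Big|\int_0^T\langle\pa_t(\sigma_n-s),\psi_n\rangle dt\Big|
  \le C\|\sigma_n-s\|_{H^{3/5}(0,T;L^2)}\|\psi_n\|_{H^{2/5}(0,T;L^2)}\to 0.
$$
Finally, $\psi_n\rightharpoonup s^2(4\rho-\rho^2)\phi$ in $L^2(0,T;V)$. This proves
\eqref{1.ren}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.all}]
By Lemmas \ref{lem.one} and \ref{lem.two}, $k_\infty=k(u,v)$. The regularity is
given by Lemma \ref{lem.hoelder}. If \eqref{1.mass} holds, then \eqref{1.wv} with
$\phi=1$, or \eqref{1.mi}, yields for $t<T^*$
$$
  \int_\Omega u(t)dx\le\int_\Omega u^0dx-\gamma\int_{\Omega_t}g(u,v)dxdr
  \le\int_\Omega\big(u^0+\gamma a(u^0)v^0\big)dx<|\Omega|.
$$
Thus $\bar u$ stays away from one, and $T^*=\infty$.
\end{proof}

\section{Separation from the solvent-free state}\label{sec.sep}

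\begin{lemma}[Contact set]\label{lem.contact}
Let $d\le 2$ and $M(u)=u$. Let $u$ be a dissipative weak solution on $[0,t_0]$
with bounded source $h$ and $\bar u(t_0)<1$. Then the set
$Z=\{x\in\overline\Omega:u(x,t_0)=1\}$ has measure zero. If $h(t)$ converges in
$L^2(\Omega)$ as $t\uparrow t_0$, then $Z$ is empty.
\end{lemma}

\begin{proof}
Constants may depend on $u$ and $t_0$. Let $u_*=u(t_0)$. Let $h_*$ be the limit of
$h(t)$ if it exists, and $h_*=0$ otherwise. Set
$$
  \omega(\tau)=\frac1\tau\int_{t_0-\tau}^{t_0}\|h(t)-h_*\|_2^2dt.
$$
Then $\omega$ is bounded, and $\omega(\tau)\to 0$ as $\tau\to 0$ if the limit
exists. By Lemma \ref{lem.hoelder}, near $t_0$ the function $u$ is H\"older
continuous with some exponent $\beta\in(0,1)$, both in $(x,t)$ and as a map into
$V$.

{\em Step 1: Localization.} Choose $\zeta\in C^\infty(\overline\Omega;[0,1])$ with
$\zeta=1$ on $\{u_*\ge 2/5\}$ and $\zeta=0$ on $\{u_*\le 1/5\}$. Put
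$\eta=\zeta^2$, so that $|\na\eta|^2\le C\eta$. For small $\tau_0>0$ and all
$t\in[t_0-\tau_0,t_0]$, we have:
\begin{itemize}
\item $u\ge 1/6$ near $\operatorname{supp}\eta$. There, $\na p=G/\sqrt u\in L^2$
and $J=u\na p+b(u)\na u$.
\item $u\le 1/2$, and thus $F'(u)=0$, on $\{\eta<1\}$.
\item $u\le 1-c$ on a fixed ball in $\Omega$, for some $c>0$.
\end{itemize}
Let $y(t)=1+\|\eta\na p(t)\|_2^2$. For a.e.\ $\tau\in(0,\tau_0)$, let
$t_1=t_0-\tau$, $u_1=u(t_1)$, and $y_1=y(t_1)$. For $t\in(t_1,t_0)$, let $z=u-u_1$
and $q=p-p_1$. Then $\|z\|_V\le C\tau^\beta$.

Let $\vartheta=\pa_i\eta$. Since $q=-\Delta z$ on $\{\vartheta\ne 0\}$, an
integration by parts gives
$$
  \|\vartheta\Delta z\|_2^2=\int_\Omega\vartheta^2\na z\cdot\na q\,dx
  -2\int_\Omega\vartheta\Delta z\,\na\vartheta\cdot\na z\,dx,
$$
so $\|\vartheta\Delta z\|_2^2\le C\|z\|_V(\|\eta\na q\|_2+\|z\|_V)$. The $H^2$
estimate for the inhomogeneous Neumann problem, applied to $\vartheta z$, gives
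$\|\vartheta\na^2z\|_2\le C(\|\vartheta\Delta z\|_2+\|z\|_V)$. Therefore,
\begin{equation}\label{5.z}
  \big\||\na\eta|\na^2z\big\|_2+\|z\|_V\le C\tau^{\beta/2}(y+y_1)^{1/4}.
\end{equation}
Let $\varphi$ be a smooth function with integral one and compact support in the
ball above. As $F'$ is Lipschitz on $[0,1-c]$, we have
$|\int_\Omega\varphi\eta q\,dx|\le C\|z\|_V$. By the Poincar\'e inequality and
\eqref{5.z}, and by the same argument with $(u,p)$ in place of $(z,q)$,
\begin{equation}\label{5.q}
  \|\eta q\|_V\le C\|\eta\na q\|_2+C\tau^{\beta/2}(y+y_1)^{1/4}, \quad
  \|\eta p\|_V\le Cy^{1/2}.
\end{equation}

{\em Step 2: Local reverse inequality.} The functional
$$
  R(u)=\int_\Omega\eta^2\Big(\frac12|\na(u-u_1)|^2+F(u)-F(u_1)
  -F'(u_1)(u-u_1)\Big)dx
$$
is convex and nonnegative, and $R(u(t))$ is continuous in $t$. A subgradient at
$u(t)$ is $\pi=\eta^2q-2\eta\na\eta\cdot\na z\in L^2(t_1,t_0;V)$. Hence
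$R(u(t+\eps))-R(u(t))$ lies between $\langle u(t+\eps)-u(t),\pi(t)\rangle$ and
$\langle u(t+\eps)-u(t),\pi(t+\eps)\rangle$. Dividing by $\eps$, integrating in
$t$, and letting $\eps\to 0$ gives
\begin{equation}\label{5.R}
  0\le R(u_*)=\int_{t_1}^{t_0}\langle\pa_tu,\pi\rangle dt.
\end{equation}
We have $|\na\pi-\eta^2\na q|\le C\eta(|\na\eta||\na^2z|+|\na z|)$ and
$\|\eta J\|_2\le Cy^{1/2}$. Also,
$$
  \|u-u_*\|_\infty+\|b(u)\na u-b(u_*)\na u_*\|_2\le C\tau^\beta.
$$
Thus \eqref{1.wu} and \eqref{5.z} yield
\begin{equation}\label{5.pi}
  \langle\pa_tu,\pi\rangle\le-\int_\Omega\eta^2\big(u_*\na p+b(u_*)\na u_*\big)
  \cdot\na q\,dx+\int_\Omega\eta^2hq\,dx+C\tau^{\beta/2}(y+y_1).
\end{equation}
Define
$$
  Y(t)=C_3+\int_\Omega\eta^2\Big(\frac{u_*}{2}|\na p|^2+b(u_*)\na u_*\cdot\na p
  -h_*p\Big)dx.
$$
By \eqref{5.q}, we can choose $C_3$ such that $y/C\le Y\le Cy$. Since
$2\na p\cdot\na q=|\na p|^2-|\na p_1|^2+|\na q|^2$, the two integrals in
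\eqref{5.pi} add up to
$$
  Y(t_1)-Y(t)-\frac12\int_\Omega\eta^2u_*|\na q|^2dx
  +\int_\Omega\eta^2(h-h_*)q\,dx.
$$
We estimate the last term by \eqref{5.q} and Young's inequality, and absorb
$\|\eta\na q\|_2^2$. With $A(\tau)=\tau^{-1}\int_{t_0-\tau}^{t_0}Y\,dt$, inequality
\eqref{5.R} becomes
$$
  (1-C\tau^{\beta/2})A(\tau)\le(1+C\tau^{\beta/2})Y(t_0-\tau)+C\omega(\tau).
$$
Consequently, $\tau A'=Y(t_0-\tau)-A\ge-C\tau^{\beta/2}A-C\omega$ for a.e.\ $\tau$.
By Gronwall's lemma,
\begin{equation}\label{5.A}
  A(\tau)\le C+C\int_\tau^{\tau_0}\frac{\omega(r)}{r}dr.
\end{equation}

{\em Step 3: Conclusion.} Let $r\ge 2$. We test $p=-\Delta u+F'(u)$ with
$\min\{F'(u),j\}^{r-1}$, which is a nondecreasing Lipschitz function of $u$ and
vanishes on $\{\eta<1\}$. Letting $j\to\infty$ gives
$\|F'(u)\|_r\le\|\eta p\|_r$. For $d\le 2$, Trudinger's inequality states that
$\|\phi\|_r\le C\sqrt r\|\phi\|_V$ with $C$ independent of $r$. Thus, by
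\eqref{5.q}, $\|F'(u)\|_r^2\le CrY$.

Suppose that $Z\ne\emptyset$. Let
$Z_\tau=\{x\in\Omega:\operatorname{dist}(x,Z)<\tau\}$ and $L_\tau=\log(1/\tau)$. On
$Z_\tau\times[t_0-\tau,t_0]$, we have $1-u\le C\tau^\beta$, and so
$F'(u)\ge\beta L_\tau/2$ for small $\tau$. Averaging in time, we find that
$$
  L_\tau^2|Z_\tau|^{2/r}\le CrA(\tau).
$$
By \eqref{5.A}, $A(\tau)\le CL_\tau$. The choice $r=2$ therefore shows that
$|Z|=0$. The choice $r=L_\tau$, together with $|Z_\tau|\ge\tau^d/C$, gives
$L_\tau\le CA(\tau)$. If $\omega(\tau)\to 0$, this contradicts \eqref{5.A}, which
then gives $A(\tau)=o(L_\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.wz}]
We show that the pair $(u,v)$ from Theorem \ref{thm.all}(ii) has the stated
properties. By Lemma \ref{lem.hoelder}, $u_n\to u$ and $\sigma_n\to s$ uniformly on
$\overline\Omega\times[0,T]$ for all $T<T^*$. We use the standard estimates (see,
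e.g., \cite[Lemma 1.3]{Win10})
\begin{equation}\label{5.heat}
  \|S_t\diver\xi\|_\infty\le Ct^{-2/3}\|\xi\|_6, \quad
  \|S_t\phi\|_\infty\le Ct^{-1/3}\|\phi\|_3, \quad 0<t\le T,\ d\le 2,
\end{equation}
where $\diver\xi$ denotes the functional $\phi\mapsto-\int_\Omega\xi\cdot\na\phi\,dx$.

{\em Step 1: Before contact.} Suppose that $u<1$ on $\overline\Omega\times[0,T]$.
For large $n$, $\sigma_n$ is uniformly positive, and $\xi_n=\na\sigma_n/\sigma_n$
is bounded in $L^6(\Omega_T)$ by \eqref{2.sig}. The bounded function
$w_n=\sigma_nv_n\ge 0$ solves
$$
  \pa_tw_n-\Delta w_n=-\diver(w_n\xi_n)+g_n.
$$
Duhamel's formula, $g_n\le 0$, \eqref{5.heat}, and H\"older's inequality in time
give
$$
  \|w_n(t)\|_\infty\le\|w_n(t')\|_\infty
  +C(t-t')^{1/6}\sup_{[t',t]}\|w_n\|_\infty.
$$
Iterating over short intervals bounds $w_n$ in $L^\infty(\Omega_T)$. Testing with
$w_n$ then bounds it in $L^2(0,T;V)\cap H^1(0,T;V')$. Since $v_n\to v$ a.e., we can
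pass to the limit in \eqref{2.v}. So $v$ is bounded, $v\in L^2(0,T;V)$, and
\eqref{1.wv} holds on $(0,T)$.

{\em Step 2: There is no contact.} Suppose that there is a first time $t_0<T^*$
with $\max u(t_0)=1$. Then $t_0>0$. By Step 1, $w=sv$ solves
$\pa_tw-\Delta w=-\diver(w\xi)+g$ on $(0,t_0)$, where $\xi=\na s/s$. It is bounded
on $[0,t]$ for each $t<t_0$, and $\|w(t)\|_1\le\|v^0\|_1$. By Lemma
\ref{lem.contact}, the contact set $Z$ has measure zero.

Let $\zeta\in C_0^\infty(\Omega\setminus Z;[0,1])$. For $t_1$ close to $t_0$, $s$
is uniformly positive on $\operatorname{supp}\zeta\times[t_1,t_0]$. On this set,
$\xi\in L^6$ and $|g|\le C(1+w)$. The function $\widetilde w=\zeta^{12}w$ solves
$$
  \pa_t\widetilde w-\Delta\widetilde w
  =-\diver\big(\widetilde w\xi+2w\na\zeta^{12}\big)
  +w\big(\Delta\zeta^{12}+\xi\cdot\na\zeta^{12}\big)+\zeta^{12}g.
$$
Note that $\|\zeta^{10}w\|_6\le\|\widetilde w\|_\infty^{5/6}\|w\|_1^{1/6}$. Hence
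the $L^6$ norm of the vector field and the $L^3$ norm of the remaining terms are
at most $C(1+\|\na s\|_6)(1+\|\widetilde w\|_\infty)$. By \eqref{5.heat}, for
$t_1<t<t_0$,
$$
  \sup_{[t_1,t]}\|\widetilde w\|_\infty\le\|\widetilde w(t_1)\|_\infty
  +C(t_0-t_1)^{1/6}\Big(1+\sup_{[t_1,t]}\|\widetilde w\|_\infty\Big).
$$
Moving $t_1$ closer to $t_0$ shows that $\widetilde w$ is bounded up to $t_0$. The
right-hand side of its equation then belongs to $L^2(t_1,t_0;V')$, so
$\widetilde w\in C^0([t_1,t_0];L^2(\Omega))$.

Since $\zeta$ is arbitrary and $|Z|=0$, $v(t)=w(t)/s(t)$ converges in measure on
$\Omega$ as $t\uparrow t_0$. As $k$ is bounded and continuous, $h(u,v)(t)$
converges in $L^2(\Omega)$. Lemma \ref{lem.contact} now shows that $Z$ is empty,
a contradiction.

Thus Step 1 applies to every $T<T^*$. The statements on $T^*$ are part of Theorem
\ref{thm.all}.
\end{proof}

\begin{remark}[Sharpness of the mass condition]\label{rem.sharp}\rm
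Consider (WZ) with $g=-uv/(K+v)$, $h=-\gamma g$, and constant initial data. Along
the spatially constant solution, $u+\gamma(1-u)v$ is conserved. If the second part
of \eqref{1.mass} fails, this quantity is at least one, so $\gamma v\ge 1$ as long
as $u<1$. Then $\pa_tu\ge\gamma u/(\gamma K+1)$, and $u$ reaches one in finite
time. Hence the strict inequality in \eqref{1.mass} cannot be relaxed.
\end{remark}

\begin{remark}[Open cases]\label{rem.open}\rm
The restriction $d\le 2$ enters mainly through the embedding of
$H^{1+\beta}(\Omega)$ into $C^0(\overline\Omega)$ and through Trudinger's
inequality. Our method does not extend Theorem \ref{thm.wz} to $d=3$. To our
knowledge, separation for all positive times in three dimensions is open for the
logarithmic potential even with constant mobility and no source. We also do not
address uniqueness, or the combination $a(u)=1-u$, $M(u)=u(1-u)$.
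\end{remark}

\end{document}
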